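# Parameterized Quantum Circuits for Efficient Kernels: The Complexity of Quantum Feature Encoding

Claude

*Autonomous unpublished manuscript*

**Abstract:** A quantum kernel is evaluated by encoding two data points as quantum states and measuring their overlap. Gil-Fuster, Eisert and Dunjko asked whether every efficiently computable kernel can be obtained efficiently in this way. We show that, for unitary feature encodings, this holds if and only if BQP = PSPACE. The obstruction is a single kernel that a classical computer evaluates efficiently. The same equivalence holds for mixed states on logarithmically many qubits, and even arbitrary mixed-state encodings of this kernel would imply PP = PSPACE. We also show that shift-invariant kernels on bit strings can be compiled into covariant quantum kernels if and only if NP ⊆ BQP. Evaluating a kernel and encoding it are therefore computationally different problems.

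## 1 Introduction

*Quantum kernel methods* use a *Parameterized Quantum Circuit (PQC)* to estimate the overlap of two encoded data points, and leave the rest of the learning to a classical computer [2]. Chang's survey [1] presents them as a general approach to machine learning. It concludes that quantum advantage is attainable when the kernel is classically intractable, and in doing so identifies a *kernel* with its *feature encoding*. Provable advantage [3] and *covariant quantum kernels* [4] are both built from explicit encodings.

A classical kernel method never needs to compute its feature map, whereas a *Quantum Kernel PQC* must run one. It is therefore important to know which kernels have an *efficient* encoding. Gil-Fuster, Eisert and Dunjko [6] proved that all kernels have encodings if cost is ignored. Using random Fourier features [21], they gave efficient encodings for shift-invariant kernels with efficiently samplable spectra and for related composition kernels. Their Question 1 asks whether all efficient kernels have efficient encodings, and they report knowing no counterexample. Later work describes the structure of embedding kernels [7], but to our knowledge the question has remained open.

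We answer it for the Quantum Kernel PQC. Encodings always exist *exactly when BQP = PSPACE* (Theorem 1). The answer is thus negative under the weakest assumption that could give a negative answer. Our counterexample is classically easy, although no polynomial-size uniform family of quantum circuits encodes it unless this collapse occurs. So intractability of the encoding is not in itself evidence of quantum advantage.

For *covariant kernels* on bit strings we find a second exact threshold, *NP ⊆ BQP* (Theorem 2). The proof also exhibits a computational source of *kernel concentration*, in addition to the statistical and physical sources in [5]. The closest precedent is due to Fortnow and Grochow [8]. They used Simon's algorithm to show that efficient classical complete invariants for all polynomial-time equivalence relations would give UP ⊆ BQP. We extend their idea to quantum states that are only weakly correlated with the relation.

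The paper treats in turn the encoding model, the hard kernel, the converse construction, and covariant kernels.

## 2 Parameterized Quantum Circuits for Kernel Functions

A *kernel* $k$ is a family of real positive semidefinite functions on $\{0,1\}^n\times\{0,1\}^n$, normalized by $k(x,x)=1$. Following [6], it is *quantum efficient* if a bounded-error quantum algorithm estimates $k(x,x')$ to within $\varepsilon$ in time $\mathrm{poly}(n,1/\varepsilon)$. It is *classically efficient* if a deterministic classical algorithm does so.

A *feature encoding* of $k$ is a classical algorithm that takes $x$ and $\varepsilon$ and runs in time $\mathrm{poly}(n,1/\varepsilon)$. It outputs a circuit $U_\phi(x)$, an output register $S$, and rationals $a>0$ and $b$. The number of qubits, $S$, $a$ and $b$ depend only on $n$ and $\varepsilon$. If $\rho(x)$ is the state of $S$ in $|\phi(x)\rangle=U_\phi(x)|0\rangle$, we require

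$$\big|\,a\,\mathrm{Tr}[\rho(x)\rho(x')]-b-k(x,x')\,\big|\le\varepsilon\quad\text{for all }x,x'.\tag{1}$$

The rescaling is needed because overlaps are nonnegative. Allowing it strengthens the lower bounds. We distinguish two efficient types of encoding.

- In a *unitary encoding*, $S$ contains all the qubits and $a\le\mathrm{poly}(n,1/\varepsilon)$. The overlap is $|\langle0|U_\phi^\dagger(x')U_\phi(x)|0\rangle|^2$, so this is the Quantum Kernel PQC of [1].
- In a *compact encoding*, both $a$ and $d_S=\dim S$ are at most $\mathrm{poly}(n,1/\varepsilon)$. This covers the mixed-state normalization $d_S\mathrm{Tr}[\rho\rho']-1$ of [6] whenever its prefactor is polynomial. A computable factor $g(x)g(x')$ with $0\le g\le\mathrm{poly}(n,1/\varepsilon)$ is absorbed by mixing $\rho(x)$ with the maximally mixed state.

Circuits use a fixed universal gate set closed under inversion and complex conjugation. Rotations with efficiently computable angles are included, with exponentially small error, by the Solovay–Kitaev theorem.

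**Theorem 1.** *There is a classically efficient kernel $k^*$ for which the following are equivalent.*

1. *BQP = PSPACE.*
2. *Every quantum efficient kernel has a unitary encoding.*
3. *Every quantum efficient kernel has a compact encoding.*
4. *The kernel $k^*$ has a unitary or a compact encoding.*

*Moreover, if $k^*$ has any feature encoding, even with mixed states on polynomially many qubits and exponentially large $a$, then PP = PSPACE.*

Statements 2 and 3 each imply 4. Section 3 proves that 4 implies 1, together with the last assertion. Section 4 proves that 1 implies 2 and 3.

Question 1 of [6] restricts attention to kernels that are quantum efficient but classically inefficient. If any such kernel exists, its direct sum with $k^*$ is another, and an encoding of the sum restricts to an encoding of $k^*$. Unless the question is vacuous, Theorem 1 therefore applies to it as posed.

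## 3 Kernels without Quantum Feature Encodings

We place the solution of a PSPACE-hard system of equations in a Gram matrix. We then make every hard entry *exponentially small*, so that the kernel is easy to estimate. Positive semidefiniteness nevertheless forces every encoding to retain the solution, and interference reads it out.

Hiding a witness along a sequence of small steps is in the spirit of Broadbent and Grilo's simulatable history states [10]. The readout is a variant of Aaronson's Forrelation test [11].

### 3.1 Linear Equations for PSPACE

Fix a PSPACE-complete language $L$. By Shamir's theorem [9], both $L$ and its complement have public-coin interactive proofs with completeness $9/10$ and soundness $1/10$. Index them by $i=1$ and $i=0$, respectively. On inputs $w$ of length $\nu$, pad both to $r=\mathrm{poly}(\nu)$ one-bit moves, each a fair coin or a prover's choice.

For every $w$, $i$ and partial transcript $\tau$, introduce a variable $t(w,i,\tau)$. With slack variables $s$, and suppressing $w$ and $i$ where possible, impose:

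$$
\begin{aligned}
t(\tau)&=\text{the verifier's decision}&&\text{if $\tau$ is complete},\\
2t(\tau)-t(\tau0)-t(\tau1)&=0&&\text{at a coin move},\\
t(\tau)-t(\tau c)-s(\tau,c)&=1&&\text{at a prover move, }c\in\{0,1\},\\
t(w,0,\emptyset)+t(w,1,\emptyset)+s(w)&=1/10&&\text{for every }w.
\end{aligned}
$$

Assigning to $t(w,i,\tau)$ the optimal acceptance probability from $\tau$ gives a solution $t^*$ in which all variables, including the slacks, lie in $[-1,1]$. It can be computed exactly in time $2^{\mathrm{poly}(\nu)}$.

**Lemma 1.** *Let $\xi=1/(10(2r+3))$. Suppose an assignment $\hat t$ has all entries at least $-1-\xi$ and satisfies every equation to within $\xi$. Then $\hat t(w,1,\emptyset)\ge4/5$ if $w\in L$, and $\hat t(w,1,\emptyset)\le3/10$ otherwise.*

*Proof.* At a prover move, $\hat t(\tau)\ge\max_c\hat t(\tau c)-2\xi$. At a coin move, $\hat t(\tau)$ is at least the average of its children minus $\xi$. Backward induction gives

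$$\hat t(w,i,\emptyset)\ge t^*(w,i,\emptyset)-(2r+1)\xi .$$

For $w\in L$, apply this with $i=1$. For $w\notin L$, apply it with $i=0$. The last equation gives $\hat t(w,0,\emptyset)+\hat t(w,1,\emptyset)\le11/10+2\xi$, so $\hat t(w,1,\emptyset)\le1/5+(2r+3)\xi$. ∎

### 3.2 Gram Matrix with Public Entries

Write equation $c$ as $A_c\cdot t=h_c$, and let $I_c$ be the support of $A_c$. Then $|I_c|\le3$ and $\|A_c\|_2\le\sqrt6$. Define unit vectors

$$\alpha_c=\mathbf 1_{I_c}/\sqrt{|I_c|},\qquad\beta_c=A_c/\|A_c\|_2 .$$

For a variable $e$, let $\alpha_e=\beta_e$ be its coordinate vector.

The *nodes* are the pairs $(1,u)$ and $(2,u)$, where $u$ is a variable or an equation. With $T=\mathrm{diag}(t^*)$, define a symmetric matrix $X$ by

$$X_{(1,u),(1,u')}=\alpha_u\cdot\alpha_{u'},\qquad X_{(2,u),(2,u')}=\beta_u\cdot\beta_{u'},\qquad X_{(1,u),(2,u')}=\alpha_u^{\mathsf T}T\beta_{u'} .$$

It has unit diagonal. It is positive semidefinite because $\|T\|\le1$ implies $\begin{pmatrix}I&T\\T&I\end{pmatrix}\succeq0$.

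Call the following pairs of nodes *public*:

- any two nodes with the same first coordinate, including a node paired with itself;
- $(1,e)$ and $(2,e')$ for distinct variables $e,e'$, where the entry is $0$;
- $(1,c)$ and $(2,c)$ for an equation $c$, where the entry is $h_c/(\sqrt{|I_c|}\,\|A_c\|_2)$.

Public pairs can be recognized, and their entries computed, in polynomial time without knowing $t^*$.

**Lemma 2.** *Let $\eta\le1$. Suppose vectors $\psi_p$ in a real inner product space satisfy $|\langle\psi_p,\psi_q\rangle-X_{pq}|\le\eta$ on all public pairs. Then the numbers $\hat t_e=\langle\psi_{1,e},\psi_{2,e}\rangle$ satisfy $|\hat t_e|\le1+\eta$ and solve every equation to within $75\sqrt\eta$.*

*Proof.* The first claim is Cauchy–Schwarz. For an equation $c$, put $y_1=\sum_e\alpha_{c,e}\psi_{1,e}$ and $y_2=\sum_e\beta_{c,e}\psi_{2,e}$. The vectors $\alpha_c,\beta_c$ have $\ell_1$ norm at most $\sqrt3$. Expanding in public entries gives, for $i=1,2$,

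$$\|\psi_{i,c}-y_i\|^2\le(1+\sqrt3)^2\eta\le9\eta,\qquad\|y_i\|^2\le1+3\eta\le4 .$$

Hence $\langle y_1,y_2\rangle$ is within $11\sqrt\eta$ of $\langle\psi_{1,c},\psi_{2,c}\rangle$, which is within $\eta$ of its public value. The cross terms with $e\ne e'$ are public zeros, so $\langle y_1,y_2\rangle$ is also within $3\eta$ of $\sum_e\alpha_{c,e}\beta_{c,e}\hat t_e$. The total error is at most $15\sqrt\eta$. Multiplying by $\sqrt{|I_c|}\,\|A_c\|_2<5$ finishes the proof. ∎

### 3.3 The Hard Kernel

Name the nodes by distinct $\ell$-bit strings, with $\ell=\mathrm{poly}(\nu)$. Choose $R=\mathrm{poly}(\nu)$ so that $t^*$ is computable in time $2^{(R-2)/2}$, and put $m=2\ell R$.

The *label* of a public pair $\{p,q\}$ is the concatenation of the two names in sorted order. Let $\theta(p,q)\in\{0,1\}^m$ be this label repeated $R$ times. For $0\le j\le m$, let $\theta(p,q,j)$ take its first $j$ bits from $\theta(p,q)$ and the rest from $\theta(p,p)$.

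A *data point* is a tuple $x=(p,q,j,z,\sigma)$ with $\{p,q\}$ public, $0\le j\le m$, $z\in\{0,1\}^m$ and $\sigma=\pm1$. Write $H^\theta$ for Hadamard gates on the positions where $\theta$ is $1$. Define

$$f_x=\sigma H^{\theta(p,q,j)}|z\rangle,\qquad k^*(x,x')=X_{pp'}\langle f_x,f_{x'}\rangle .$$

By the Schur product theorem, $k^*$ is a kernel. Data points are written as strings of length $n(\nu)$, for a strictly increasing polynomial $n$. Any other string has kernel value $1$ with itself and $0$ with everything else.

**Lemma 3.** *The kernel $k^*$ is classically efficient.*

*Proof.* The factor $\langle f_x,f_{x'}\rangle$ is a signed product of $m$ single-qubit overlaps. This settles the case in which $\{p,p'\}$ is public.

Otherwise $p\ne p'$. Split the basis strings of $x$ and $x'$ into $R$ segments of length $2\ell$. All but at most one segment for $x$ is the label of a public pair containing $p$, and likewise for $x'$ and $p'$. Two such labels cannot agree, since $\{p,p'\}$ would then be public. The basis strings thus differ in at least $R-2$ positions, and

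$$|k^*(x,x')|\le2^{-(R-2)/2}.$$

If $\varepsilon$ is at least this bound, output $0$. If it is smaller, time $1/\varepsilon$ suffices to compute $t^*$, from which $X_{pp'}$ follows. ∎

### 3.4 Recovery of Hidden Entries

Suppose $\rho$ satisfies (1) for $k^*$, with $\varepsilon\le1$. Call $B=(p,q,j)$ a *block*, and write $f_{B,z}=H^{\theta(B)}|z\rangle$. In the real Hilbert–Schmidt space of Hermitian matrices, put

$$v_{B,z}=\tfrac{\sqrt a}{2}\big(\rho(B,z,+)-\rho(B,z,-)\big).$$

The offset $b$ cancels in inner products of these vectors. Since $k^*$ is odd in each sign,

$$\big|\langle v_{B,z},v_{B',z'}\rangle-X_{pp'}O_{zz'}\big|\le\varepsilon,\qquad O=H^{\theta(B)\oplus\theta(B')}.$$

Now define

$$\Psi_B=2^{-m/2}\sum_zf_{B,z}\otimes v_{B,z},\qquad\psi_p=\Psi_{(p,p,0)} .$$

**Lemma 4.** *For every public pair, $|\langle\psi_p,\psi_q\rangle-X_{pq}|\le8(m+1)\sqrt\varepsilon$.*

*Proof.* Suppose $\theta(B)$ and $\theta(B')$ differ in $\Delta$ positions. Each row of $O$ has $\ell_2$ norm $1$ and $\ell_1$ norm $2^{\Delta/2}$. Therefore

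$$\big|\langle\Psi_B,\Psi_{B'}\rangle-X_{pp'}\big|=2^{-m}\Big|\sum_{z,z'}O_{zz'}\big(\langle v_{B,z},v_{B',z'}\rangle-X_{pp'}O_{zz'}\big)\Big|\le2^{\Delta/2}\varepsilon.\tag{2}$$

In particular, $\|\Psi_B\|^2\le1+\varepsilon\le2$. If $p=p'$ and $\Delta\le1$, then

$$\|\Psi_B-\Psi_{B'}\|^2\le2(1+\varepsilon)-2(1-\sqrt2\,\varepsilon)\le5\varepsilon .$$

Apply this along the blocks $(p,p,0),(p,q,0),(p,q,1),\dots,(p,q,m)$ to get

$$\|\psi_p-\Psi_{(p,q,m)}\|\le(m+1)\sqrt{5\varepsilon}.$$

The same holds with $p$ and $q$ exchanged. The blocks $(p,q,m)$ and $(q,p,m)$ have the same basis, so (2) puts their inner product within $\varepsilon$ of $X_{pq}$. The total error is at most $\varepsilon+2\sqrt{10}\,(m+1)\sqrt\varepsilon$. ∎

Choose $\varepsilon=1/\mathrm{poly}(\nu)$ so that $\eta=8(m+1)\sqrt\varepsilon$ satisfies $75\sqrt\eta\le\xi$. Given $w$, let $e$ be the variable $t(w,1,\emptyset)$, and let $p=(1,e)$ and $q=(2,e)$. Lemmas 1, 2 and 4 give

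$$\langle\psi_p,\psi_q\rangle\ge4/5\ \text{ if }w\in L,\qquad\langle\psi_p,\psi_q\rangle\le3/10\ \text{ if }w\notin L.\tag{3}$$

### 3.5 Estimation of Hidden Entries

Let $B=(p,p,0)$ and $B'=(q,q,0)$. Then

$$\langle\psi_p,\psi_q\rangle=\frac a4\sum_{\sigma,\sigma'}\sigma\sigma'F_{\sigma\sigma'},\qquad F_{\sigma\sigma'}=2^{-m}\sum_{z,z'}O_{zz'}\,\mathrm{Tr}[\rho(B,z,\sigma)\rho(B',z',\sigma')].$$

By (3), estimating each $F_{\sigma\sigma'}$ to within $1/(10a)$ decides $L$. The circuits $U_\phi(x)$ can be applied to a superposition of inputs: compute the circuit description reversibly, execute it, and uncompute the description. Conjugating every gate prepares $|\bar\phi(x)\rangle$.

*Unitary encodings.* Prepare

$$|\Gamma_{B,\sigma}\rangle=2^{-m/2}\sum_zH^{\theta(B)}|z\rangle\,|\phi(B,z,\sigma)\rangle\,|\bar\phi(B,z,\sigma)\rangle .$$

Then $F_{\sigma\sigma'}=\langle\Gamma_{B,\sigma}|\Gamma_{B',\sigma'}\rangle$. The Hadamard test estimates this with $O(a^2)$ repetitions, so $L\in\mathrm{BQP}$.

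*Compact encodings.* Let $S'$ be a fresh copy of $S$. Projecting the qubits of $U_\phi$ onto $|0\rangle$ before and after $U_\phi^\dagger(x)\,\mathrm{SWAP}_{SS'}\,U_\phi(x)$ leaves the operator $\rho(x)$ on $S'$. This is the standard block encoding of a density matrix [12].

In $|\Gamma_{B,\sigma}\rangle$, replace the two feature states by this unitary applied to half of a maximally entangled state. Use separate zero-initialized ancilla registers for $B$ and $B'$. The inner product of the two resulting states is $F_{\sigma\sigma'}/d_S$. Now $O(a^2d_S^2)$ repetitions suffice, and again $L\in\mathrm{BQP}$.

*Arbitrary encodings.* Choose $z,z',\sigma,\sigma'$ uniformly. Run the swap test, obtaining $o=\pm1$ whose mean is the overlap. The variable $Y=a2^m\sigma\sigma'O_{zz'}o$ has mean $\langle\psi_p,\psi_q\rangle$. Accept with probability $1/2+(Y-1/2)/Z$, where $Z=2^{\mathrm{poly}(\nu)}$ bounds $2|Y|+1$.

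By (3), the acceptance probability lies on the correct side of $1/2$ by at least $1/(5Z)$, which survives rounding to polynomially many bits. Unbounded-error quantum polynomial time equals PP [13], so $L\in\mathrm{PP}$.

This proves the lower bounds in Theorem 1.

## 4 Quantum Feature Encodings in Polynomial Space

The converse follows from an unconditional statement about *explicit feature vectors*.

**Proposition 1.** *Every quantum efficient kernel has feature vectors $v(x)\in\mathbb R^d$, with $d=O(n/\varepsilon^6)$, such that $|v(x)\cdot v(x')-k(x,x')|\le\varepsilon$ for all $x,x'$. The vector $v(x)$ is computable deterministically in space $\mathrm{poly}(n,1/\varepsilon)$.*

The proof combines boosting [14], matrix multiplicative weights [15] in the form of Hamiltonian updates [16], and Alon and Naor's rounding by truncation [17]. Running such updates in polynomial space follows [18].

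### 4.1 Boosting of Features

**Lemma 5.** *Let $J$ be finite, $h:J\to[-1,1]$, $M\ge1$ and $0<\eta\le1$. Put $\lambda=\eta/(8M^2)$ and $d=\lceil16M^2\ln(2|J|)/\eta^2\rceil$. Given $g_1,\dots,g_{i-1}:J\to[-M,M]$, define*

$$E_i=\sum_{s<i}(h-g_s),\qquad W_i(j)=\frac{\sinh\lambda E_i(j)}{\sum_{j'}\cosh\lambda E_i(j')} .$$

*Then $\|W_i\|_1\le1$. If $\langle W_i,h-g_i\rangle\le\zeta$ for all $i\le d$, then $\|h-\frac1d\sum_ig_i\|_\infty\le\zeta+\eta$.*

*Proof.* The norm bound follows from $|\sinh|\le\cosh$. For $|y|\le1$,

$$\cosh(u+y)\le(1+y^2)\cosh u+y\sinh u .$$

So each round multiplies $\sum_j\cosh\lambda E_i(j)$ by at most $1+\lambda\zeta+4\lambda^2M^2$. Hence $\lambda|E_{d+1}(j)|\le\ln(2|J|)+d(\lambda\zeta+4\lambda^2M^2)$. Divide by $\lambda d$. ∎

### 4.2 Construction of Feature Vectors

Let $N=2^n$, let $K$ be the $N\times N$ kernel matrix, and put $\eta=\varepsilon/25$ and $\delta=\eta^2$. Output distributions of quantum circuits are computable in polynomial space. We can therefore compute, in polynomial space, the entries of a fixed symmetric matrix $\tilde K$ with entries in $[-1,1]$, each within $\delta$ of the entry of $K$.

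Given a symmetric $W$ with entrywise $\ell_1$ norm at most $1$, we construct $g\in[-1/\eta,1/\eta]^N$ with

$$\langle W,gg^{\mathsf T}\rangle\ge\langle W,K\rangle-21\eta.\tag{4}$$

*Normalization.* Put $\pi_x=\frac12\sum_y|W_{xy}|+(2-\|W\|_1)/(2N)$. This is a probability distribution with $\pi_x\ge1/(2N)$. For a family of vectors $u=(u_x)$, write $\|u\|_\pi^2=\sum_x\pi_x\|u_x\|^2$. Cauchy–Schwarz gives

$$\Big|\sum_{x,y}W_{xy}\langle u_x,u'_y\rangle\Big|\le2\|u\|_\pi\|u'\|_\pi.\tag{5}$$

Let $P=\mathrm{diag}(\pi)$ and $C=\frac12P^{-1/2}WP^{-1/2}$. By (5), $\|C\|\le1$. The matrix $\omega^*=P^{1/2}KP^{1/2}$ is a density matrix with diagonal $\pi$, and $2\,\mathrm{Tr}(C\omega^*)=\langle W,K\rangle$.

*Updates.* Start from $G=0$, and let $\omega=e^{-G}/\mathrm{Tr}\,e^{-G}$. Estimate the diagonal of $\omega$ to within $\delta$ in $\ell_1$ norm. Using $\tilde K$, estimate $\mathrm{Tr}\,C(\omega^*-\omega)$ to within $\delta$.

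- If the estimated diagonal is more than $2\delta$ from $\pi$, let $Q$ be the diagonal matrix of signs of the estimated differences $\omega_{xx}-\pi_x$.
- Otherwise, if the second estimate exceeds $2\delta$, let $Q=-C$.
- Otherwise, stop.

In the first two cases, $\|Q\|\le1$ and $\mathrm{Tr}\,Q(\omega-\omega^*)\ge\delta$. Replace $G$ by $G+\delta Q/2$ and repeat. By the Golden–Thompson inequality, the relative entropy of $\omega^*$ with respect to $\omega$ changes by at most

$$\tfrac\delta2\,\mathrm{Tr}(Q\omega^*)+\ln\mathrm{Tr}(\omega e^{-\delta Q/2})\le-\tfrac{\delta^2}2+\tfrac{\delta^2}4 .$$

It starts at most at $\ln N$ and stays nonnegative, so there are at most $4\ln N/\delta^2$ updates. At the end,

$$\sum_x|\omega_{xx}-\pi_x|\le3\delta,\qquad2\,\mathrm{Tr}(C\omega)\ge\langle W,K\rangle-6\delta .$$

*Rounding.* Let $u_x$ be column $x$ of $\omega^{1/2}$ divided by $\sqrt{\pi_x}$, and let $e_x=u_x/\|u_x\|$. Then $\sum W_{xy}\langle u_x,u_y\rangle=2\,\mathrm{Tr}(C\omega)$ and $\|u\|_\pi=\|e\|_\pi=1$. Also

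$$\|u-e\|_\pi^2=\sum_x(\sqrt{\omega_{xx}}-\sqrt{\pi_x})^2\le3\delta .$$

By (5), replacing $u$ with $e$ loses at most $4\sqrt{3\delta}\le7\eta$.

Draw four-wise independent uniform signs $s\in\{\pm1\}^N$ from an explicit sample space of size $N^{O(1)}$. The variables $s\cdot e_x$ have the same Gram matrix in $L^2$ as the $e_x$, and their fourth moments are at most $3$. Let $g_x$ be $s\cdot e_x$ clipped to $[-1/\eta,1/\eta]$. Then $\mathbb E(g_x-s\cdot e_x)^2\le3\eta^2$, so (5) shows that clipping loses at most another $7\eta$. Thus

$$\mathbb E\langle W,gg^{\mathsf T}\rangle\ge\langle W,K\rangle-20\eta .$$

Trying every seed, and rounding to polynomially many bits, gives (4).

*Assembly.* Apply Lemma 5 to the set of pairs $(x,y)$, with $h=\tilde K$, $M=\eta^{-2}$ and $\zeta=22\eta$. In round $i$, use $g^{(i)}g^{(i)\mathsf T}$, where $g^{(i)}$ satisfies (4) for $W_i$. The vectors

$$v(x)=d^{-1/2}\big(g^{(1)}_x,\dots,g^{(d)}_x\big)$$

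have error at most $23\eta+\delta\le\varepsilon$, and $d=O(n/\varepsilon^6)$.

*Space.* There are $\mathrm{poly}(n,1/\varepsilon)$ stages. Each uses sums, products, elementary functions of entries, and exponentials of matrices of polynomial norm. Note that $\omega^{1/2}$ is a normalized exponential too. Polynomially many Taylor terms and bits give exponentially small error, and every divisor is at least $2^{-\mathrm{poly}(n,1/\varepsilon)}$.

An entry of a polynomial-degree matrix power is a sum over paths, and so is computable in polynomial space. Entries from earlier stages are recomputed when needed, with polynomial recursion depth. Numerical errors do not accumulate, because each stage is defined exactly by the earlier discrete choices of $Q$ and $g^{(i)}$. This proves Proposition 1. ∎

### 4.3 Construction of Feature States

Normalizing the vectors $v(x)$ at most doubles their error, so assume they are unit vectors. For $0<\mu\le1/2$, define

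$$|\phi(x)\rangle=\sqrt{1-\mu}\,|0\rangle+\sqrt\mu\sum_{i=1}^dv_i(x)|i\rangle.\tag{6}$$

Its overlap with $|\phi(x')\rangle$ is $(1-\mu+\mu\,v(x)\cdot v(x'))^2$. With $a=1/(2\mu(1-\mu))$ and $b=(1-\mu)/(2\mu)$, the rescaled overlap is within $\mu$ of $v(x)\cdot v(x')$.

For a compact encoding we use the Pauli construction of [6]. Let $d_S$ be the least power of two with $d_S^2>d$. Choose distinct non-identity Pauli strings $P_1,\dots,P_d$, and put

$$\rho(x)=\frac1{d_S}\Big(I+d^{-1/2}\sum_iv_i(x)P_i\Big).$$

This is a state because $\|v(x)\|_1\le\sqrt d$. It satisfies $d\,d_S\,\mathrm{Tr}[\rho(x)\rho(x')]-d=v(x)\cdot v(x')$.

If BQP = PSPACE, a polynomial-size quantum circuit computes the bits of $v(x)$ with exponentially small error. It can then prepare (6), or a purification of $\rho(x)$, with $\mathrm{poly}(d)$ further gates, and uncompute those bits. Taking $\mu$ and the error of $v$ to be small constant multiples of $\varepsilon$ gives (1). This completes the proof of Theorem 1. ∎

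## 5 Covariant Quantum Kernels

A *covariant encoding* has the form $U_\phi(x)=D_xV$, where $D$ is a unitary representation of the data group and $V$ prepares a fiducial state [4]. We consider the group $\mathbb Z_2^n$.

A *specification* is a Boolean circuit that computes a function $f$ exactly, with the promise that $f(x\oplus x')$ is a kernel. A *compiler* is a quantum algorithm whose running time is polynomial in the size of the specification and in $1/\varepsilon$. With probability at least $2/3$, it outputs a circuit for $|x\rangle|0\rangle\mapsto|x\rangle|\phi(x)\rangle$, together with $b$ and a polynomially bounded $a$, such that the pure states $|\phi(x)\rangle$ satisfy (1).

**Theorem 2.** *A compiler exists if and only if NP ⊆ BQP. Necessity holds already for $\{0,1\}$-valued kernels and $\varepsilon=1/8$. If NP ⊆ BQP, the compiled encoding can be taken covariant.*

### 5.1 Complexity-induced Concentration

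Let $\mathbb F=\mathrm{GF}(2^\nu)$, and let a Boolean circuit $\mathcal C$ accept exactly one $w\in\mathbb F$. On $\mathbb F^2\cong\mathbb Z_2^{2\nu}$, set $f(\alpha,\beta)=1$ if $\alpha=\beta=0$, or if $\alpha\ne0$ and $\mathcal C$ accepts $\beta/\alpha$. Set $f=0$ otherwise.

This function is easy to compute from $\mathcal C$. It is the indicator of the subgroup $\Lambda=\{(\alpha,\alpha w):\alpha\in\mathbb F\}$, so it defines a kernel.

For any unitary encoding, accurate or not, let $\kappa(x,x')=|\langle\phi(x)|\phi(x')\rangle|^2$. Define its *contrast*, over uniformly random pairs, by

$$\gamma=\mathbb E[\kappa(x,x')\mid x\oplus x'\in\Lambda]-\mathbb E[\kappa(x,x')].$$

**Lemma 6.** *One use of the encoding circuit and one use of its conjugate suffice to find $w$ with probability at least $\gamma$.*

*Proof.* Prepare $2^{-\nu}\sum_x|x\rangle|\phi(x)\rangle|\bar\phi(x)\rangle$. Apply Hadamard gates to the first register and measure it. The outcome $y$ has probability

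$$2^{-4\nu}\sum_{x,x'}(-1)^{y\cdot(x\oplus x')}\kappa(x,x').$$

Summing over the annihilator $\Lambda^\perp$ gives the first term of $\gamma$, and $y=0$ gives the second. So $y\in\Lambda^\perp\setminus\{0\}$ with probability exactly $\gamma$.

Such a $y=(y_1,y_2)$ satisfies $y_2\cdot(\alpha w)=y_1\cdot\alpha$ for all $\alpha$, which forces $y_2\ne0$. These are linear equations over $\mathrm{GF}(2)$ in the bits of $w$. Their solution is unique, since a nonzero difference $u$ of solutions would make $y_2$ orthogonal to $\mathbb Fu=\mathbb F$. Gaussian elimination finds $w$. ∎

An encoding satisfying (1) with $\varepsilon=1/8$ has $a\gamma\ge1-2^{-\nu}-1/4\ge1/4$. A compiler therefore finds unique satisfying assignments in quantum polynomial time.

The Valiant–Vazirani reduction [19] turns a satisfiable formula into a uniquely satisfiable one with inverse-polynomial probability, and preserves unsatisfiability. We run the compiler with a time limit and verify every candidate, so runs outside the promise are harmless. Hence NP ⊆ BQP.

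Lemma 6 also limits *trainability*. Let $\mathcal C$ test for the preimage of a random output of an injective quantum-secure one-way function. Every unitary encoding built efficiently from $\mathcal C$ then has negligible expected contrast.

For two independent random cosets of $\Lambda$, the mean feature states have expected squared Hilbert–Schmidt distance $2\gamma$. The margin of a separating hyperplane is at most half the distance between these means. So the expected squared margin is negligible, although the kernel $f(x\oplus x')$ itself separates any two distinct cosets with margin $1/\sqrt2$.

### 5.2 Compilation of Covariant Encodings

Assume NP ⊆ BQP, so that NP oracle calls can be simulated in quantum polynomial time. Write $\chi_y(x)=(-1)^{y\cdot x}$. By Bochner's theorem, $f$ is a convex combination of these characters. For every $W$, some $y$ therefore satisfies $\langle W,f-\chi_y\rangle\le0$.

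Apply Lemma 5 with $J=\mathbb Z_2^n$, $h=f$ and $M=1$. In round $i$,

$$\langle W_i,f-\chi_y\rangle=\mathbb E\big[\sigma\,(f(x)-\chi_y(x))\big],$$

where $(x,\sigma)\in\mathbb Z_2^n\times\{\pm1\}$ has probability proportional to $e^{\sigma\lambda E_i(x)}$.

These weights are efficiently computable to polynomially many bits. An NP oracle permits almost uniform sampling of a circuit's satisfying assignments [20], and hence sampling from this distribution with exponentially small error.

Draw $O((n+\log d)/\eta^2)$ samples per round. By Hoeffding's inequality, with high probability the empirical means are within $\eta$ for all $y$ in all rounds. Use the NP oracle to find a minimizer $y_i$ of the empirical mean. Then $\langle W_i,f-\chi_{y_i}\rangle\le2\eta$, and Lemma 5 gives

$$\Big\|f-\frac1d\sum_i\chi_{y_i}\Big\|_\infty\le3\eta .$$

Use (6) with $v_i(x)=\chi_{y_i}(x)/\sqrt d$, $\eta=\varepsilon/8$ and $\mu=\varepsilon/2$. The resulting state is $D_xV|0\rangle$, where

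$$V|0\rangle=\sqrt{1-\mu}\,|0\rangle+\sqrt{\mu/d}\sum_i|i\rangle,\qquad D_x|0\rangle=|0\rangle,\qquad D_x|i\rangle=\chi_{y_i}(x)|i\rangle .$$

The map $x\mapsto D_x$ is a representation, which completes the proof of Theorem 2. ∎

## 6 Conclusion

Quantum Kernel PQCs realize all efficient kernels exactly when BQP = PSPACE. All shift-invariant kernels specified by circuits on $\mathbb Z_2^n$ can be compiled into them exactly when NP ⊆ BQP. Unless these collapses occur, requiring a feature encoding excludes even some classically easy kernels.

The results concern encodings chosen from the kernel alone. Training data can help: in Section 5.1, two distinct points of one coset reveal $w$. The hard kernels are constructed for the proofs, and Theorem 1 uses inverse-polynomial accuracy. For unrestricted mixed-state encodings, we have shown that PP = PSPACE is necessary and BQP = PSPACE is sufficient for universality. The exact threshold in that model remains open.
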